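\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mass}{\mathfrak{m}}

\begin{document}

\title[Products with a hyperbolic factor]{Scalar curvature rigidity and positive mass for products with a hyperbolic factor}
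\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a positive mass theorem for manifolds asymptotic to $\Hy^n\times N$ on which the projection to $N$ extends to a $1$-Lipschitz spin map. Its equality case combines the rigidity theorems of Min-Oo and Llarull. It applies to $\Hy^n\times S^m$ and, more generally, to every symmetric space $N$ with $\Ric^N>-n$. For closed locally symmetric spaces $N$, the product is extremal for scalar curvature if and only if $\Ric^N\geq -n$. The proof uses a Killing connection that is adapted to a map instead of a parallel splitting.
\end{abstract}

\maketitle

\section{Introduction \& summary}
\noindent
The subject of this article is the scalar curvature of Riemannian products $\Hy^n\times N$, where $\Hy^n$ is the hyperbolic space of curvature $-1$ and dimension $n\geq2$. Spin geometry provides a rigidity theorem for either factor. Building on Witten's argument \cite{Wi81}, M.~Min-Oo showed that a complete spin manifold which is strongly asymptotic to $\Hy^n$ and satisfies $\Scal\geq-n(n-1)$ is hyperbolic space (\cite{Mi89}, \cite{AD98}). This is the equality case of the positive mass theorem of \cite{Wa01} and \cite{CH03}. In positive curvature a condition on lengths is needed. By a theorem of M.~Llarull \cite{Ll98}, a $1$-Lipschitz map of non-zero degree from a closed spin manifold with $\Scal\geq m(m-1)$ to $S^m$ is an isometry. S.~Goette and U.~Semmelmann extended the estimate to targets with non-negative curvature operator and non-zero Euler characteristic \cite{GS02}. See \cite{Gr23} for the general problem of extremality.

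Can the two theorems be combined? Let $(M^{n+m},g)$ be asymptotic to $\Hy^n\times N^m$, and suppose that the projection onto $N$ extends to a $1$-Lipschitz map $f:M\to N$ with
\begin{equation}\tag{$*$}
\Scal^g\ \geq\ \Scal^N\circ f-n(n-1).
\end{equation}
The question is whether $M$ has to be the product. As in Min-Oo's theorem, nothing is assumed about lengths in the hyperbolic directions.

With $\R^n$ in place of $\Hy^n$ the two proofs fit together, because both rest on parallel spinors; compare also Dai's positive mass theorem for products of $\R^n$ with manifolds of special holonomy \cite{Da04}. A hyperbolic factor calls for a Killing connection, and here a difficulty arises. The usual one, $\nabla_X+\frac i2X\cdot$, produces the constant $(n+m)(n+m-1)$ and has no parallel spinors on the product. One would like to apply it in $n$ directions only. For a parallel splitting of the tangent bundle this is the idea behind the adapted twistor operators of \cite{Ki04} and \cite{Al07}, but our manifold $M$ carries no such splitting. M.~Listing treated products of hyperbolic spaces by assuming an almost product structure, at the price of a term in the curvature hypothesis that involves derivatives of its projections \cite{Li04}. The rigidity theorems for warped products in \cite{CZ24} and \cite{BBHW24} concern models with umbilic slices. As far as we know, the question was open even for $N=S^m$.

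\medskip
We answer it by means of the connection
\begin{equation}\tag{$**$}
\hn_X\psi\ :=\ \nabla_X\psi+\frac12\,(iX+f_*X)\cdot\psi
\end{equation}
on the spinor bundle of $TM\oplus f^*TN$. The square of $iX+f_*X$ in the Clifford algebra is $|X|^2-|f_*X|^2$. Hence $\hn$ behaves like a Killing connection for the degenerate metric $g-f^*g_N$, which on the product is the metric of $\Hy^n$. Since $\nabla df$ is symmetric, no derivative of $df$ enters its curvature. Clifford multiplication by $f_*X$ has been used before to deform the connection on a twisting bundle, in the spectral flow proof of Llarull's theorem \cite{LSW24}. Its role in $(**)$ is to cancel the Killing term in the directions of $N$.

Section \ref{sec.conn} contains the divergence formula for $\hn$ (Theorem \ref{thm.div}) and a sharp estimate of its curvature term (Theorem \ref{thm.est}). The estimate requires of $N$ only that the Weitzenb\"ock curvature $q_p$ on $p$-forms satisfy
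\[
q_p\ \geq\ -p\,(n+p-1),\qquad p=1,\ldots,m.
\]
In Section \ref{sec.disc} we see that this holds if the curvature operator of $N$ is non-negative, and for any closed manifold after rescaling. For locally symmetric spaces of any type, and for all $N$ of dimension at most three, it reduces to $\Ric^N\geq-n$.

Under this condition, and for spin maps $f$, we prove that $(*)$ forces the mass to be non-negative (Theorem \ref{thm.pmt}). If the inequalities for $q_p$ are strict, the mass vanishes only for the product (Theorem \ref{thm.rigid}). In particular, $\Hy^n\times S^m$ is rigid for all $n\geq2$, all $m$ and every radius of the sphere. No index theory is involved, so the Euler characteristic of $N$ plays no role.

The last section shows that, for closed $N$, neither the bound $\Ric^N\geq-n$ nor the Lipschitz constant $1$ can be relaxed. This determines all closed locally symmetric spaces, and all closed manifolds of dimension at most three, whose product with $\Hy^n$ is extremal (Corollary \ref{cor.class}). The points we leave open are listed in Remark \ref{rem.open}.

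\section{Review of the twisted spinor bundle}\label{sec.rev}
\noindent
All manifolds are connected and oriented, $n\geq2$, and $\Delta=\dv\operatorname{grad}$. Let $f:(M^{n+m},g)\to(N^m,g_N)$ be a smooth \emph{spin map}, which means $w_2(M)=f^*w_2(N)$. Then $TM\oplus f^*TN$ admits a spin structure. We denote by $\Sigma$ its complex spinor bundle, of rank $2^{m+[n/2]}$, and by $\nabla$ the connection induced by the two Levi-Civita connections. Real vectors act by skew-Hermitian Clifford multiplication with $v\cdot v=-|v|^2$, and we extend this action complex linearly. Note that vectors in $TM$ anticommute with vectors in $f^*TN$. The Dirac operator is $D=\sum_je_j\cdot\nabla_{e_j}$, where $e_1,\ldots,e_{n+m}$ is an orthonormal frame of $M$. For an orthonormal frame $\varepsilon_1,\ldots,\varepsilon_m$ of $N$, the usual computation \cite[II.8]{LM89} gives
\begin{equation}\label{eq.lich}
\frac12\sum_{j,k}e_je_kR^\Sigma(e_j,e_k)\ =\ \frac14\Scal^g+\K^N,
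\end{equation}
where
\[
\K^N\ :=\ \frac18\sum_{j,k,c,d}g_N\big(R^N(f_*e_j,f_*e_k)\varepsilon_c,\varepsilon_d\big)\,e_je_k\varepsilon_c\varepsilon_d .
\]
We write the Hodge Laplacian on $p$-forms of $N$ as $\nabla^*\nabla+q_p$. Thus $q_0=0$ and $q_1=\Ric^N$. The following standard facts relate $q_p$ to $\K^N$.

\begin{lem}\label{lem.forms}
Let $e_1,\ldots,e_m\in T_xM$ be orthonormal, and let $\varepsilon_1,\ldots,\varepsilon_m$ be an orthonormal basis of $T_{f(x)}N$. Then $\Sigma_x$ is an orthogonal sum of $2^{[n/2]}$ copies of $\Lambda^*T_{f(x)}N\otimes\C$, on each of which
\begin{equation}\label{eq.forms}
e_a\cdot\alpha=\varepsilon_a\wedge\alpha-\varepsilon_a\hook\alpha,\qquad
\varepsilon_a\cdot\alpha=-i\,(\varepsilon_a\wedge\alpha+\varepsilon_a\hook\alpha).
\end{equation}
In this description,
\begin{enumerate}
\item $1+ie_a\varepsilon_a$ is twice the projection $\alpha\mapsto\varepsilon_a\wedge(\varepsilon_a\hook\alpha)$;
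\item $\frac14\Scal^N+\frac18\sum g_N(R^N(\varepsilon_a,\varepsilon_b)\varepsilon_c,\varepsilon_d)\,e_ae_b\varepsilon_c\varepsilon_d$ acts on $p$-forms as $q_p$.
\end{enumerate}
\end{lem}
\begin{proof}
The $2m$ vectors generate a full matrix algebra, closed under adjoints, and \eqref{eq.forms} is its irreducible unitary representation. Claim (1) follows by multiplying out. The curvature of $N$ acts on forms by
\[
R^\Lambda(v,w)=\frac14\sum_{c,d}g_N(R^N(v,w)\varepsilon_c,\varepsilon_d)\,(e_ce_d+\varepsilon_c\varepsilon_d),
\]
and $q_p=\frac12\sum e_ae_bR^\Lambda(\varepsilon_a,\varepsilon_b)$ by \cite[II.8]{LM89}. The terms $e_ae_be_ce_d$ add up to $\frac14\Scal^N$, as in \eqref{eq.lich}.
\end{proof}

\section{The Killing connection adapted to a map}\label{sec.conn}
\noindent
Put $A_X:=\frac12(iX+f_*X)\cdot$, so that $\hn_X=\nabla_X+A_X$ and
\begin{equation}\label{eq.anti}
A_XA_W+A_WA_X\ =\ \frac12\,(g-f^*g_N)(X,W).
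\end{equation}
For an orthonormal frame of $M$ we define the Hermitian endomorphisms
\[
y_j\ :=\ 2i\,e_jA_{e_j}\ =\ 1+i\,e_j\cdot f_*e_j,\qquad Y\ :=\ \sum_jy_j .
\]
The sum $Y$ does not depend on the frame, and the Dirac operator of $\hn$ is
\[
\hD\ :=\ \sum_je_j\cdot\hn_{e_j}\ =\ D-\frac i2\,Y .
\]

\begin{thm}[Divergence formula]\label{thm.div}
For any section $\psi$ of $\Sigma$, the $1$-form $Z_\psi(X):=\re\langle\hn_X\psi+X\cdot\hD\psi,\psi\rangle$ satisfies
\[
\dv Z_\psi\ =\ |\hn\psi|^2-|\hD\psi|^2+\langle\K\psi,\psi\rangle,\qquad
\K\ :=\ \frac14\Scal^g+\K^N+\frac14\sum_{j\neq k}y_jy_k .
\]
\end{thm}
\begin{proof}
Choose a frame that is synchronous at the given point, and let $\sigma_{jk}:=e_je_k+\delta_{jk}$. Then $Z_\psi(e_j)=\re\sum_k\langle\sigma_{jk}\hn_k\psi,\psi\rangle$. We differentiate and substitute $\nabla_j=\hn_j-A_j$. This shows that $\dv Z_\psi$ is the real part of
\[
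\sum_{j,k}\langle\sigma_{jk}\hn_k\psi,\hn_j\psi\rangle
+\sum_{j,k}\langle\sigma_{jk}\hn_j\hn_k\psi,\psi\rangle
-\sum_{j,k}\langle(\sigma_{jk}A_j+A_j^*\sigma_{jk})\hn_k\psi,\psi\rangle .
\]
The first sum equals $|\hn\psi|^2-|\hD\psi|^2$. The third vanishes term by term, because the Hermitian part $\frac i2e_j$ of $A_j$ anticommutes with $\sigma_{jk}$ and the skew-Hermitian part $\frac12f_*e_j$ commutes with it.

The second sum is $\frac12\sum_{j\neq k}\langle e_je_k\widehat R(e_j,e_k)\psi,\psi\rangle$, where $\widehat R$ is the curvature of $\hn$. Both Levi-Civita connections are torsion free, so $d^\nabla A=0$ and $\widehat R(X,W)=R^\Sigma(X,W)+[A_X,A_W]$. For $j\neq k$ the vector $e_k$ anticommutes with $A_j$, whence
\[
\frac12\sum_{j\neq k}e_je_k[A_j,A_k]\ =\ \sum_{j\neq k}e_je_kA_jA_k\ =\ -\sum_{j\neq k}(e_jA_j)(e_kA_k)\ =\ \frac14\sum_{j\neq k}y_jy_k .
\]
Together with \eqref{eq.lich}, this is the claim.
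\end{proof}

\begin{dfn}[admissible manifold]
We call $N$ \emph{$n$-admissible} if $q_p\geq-p(n+p-1)$ holds at every point for $p=1,\ldots,m$. We call it \emph{strictly $n$-admissible} if all these inequalities are strict.
\end{dfn}

\begin{thm}[Curvature estimate]\label{thm.est}
Let $f$ be $1$-Lipschitz and $x\in M$. Suppose that $q_p\geq-p(n+p-1)+\delta p$ holds at $f(x)$ for all $p$, with some $\delta\geq0$. Then at $x$ we have $n\leq Y\leq n+2m$ and
\[
4\K\ \geq\ \Scal^g-\Scal^N\circ f+n(n-1)+2\delta\,(Y-n).
\]
\end{thm}
\begin{proof}
By the singular value decomposition there are orthonormal bases with
\begin{equation}\label{eq.svd}
f_*e_a=\lambda_a\varepsilon_a\quad(a\leq m),\qquad f_*e_j=0\quad(j>m),
\end{equation}
where $0\leq\lambda_a\leq1$. The endomorphisms $ie_a\varepsilon_a$ are commuting Hermitian involutions. Hence $y_a=1+\lambda_a\,ie_a\varepsilon_a$ satisfies $0\leq y_a\leq2$, while $y_j=1$ for the $n$ remaining indices. This gives the bounds on $Y=n+\sum_ay_a$, and also
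\[
\sum_{j\neq k}y_jy_k\ =\ n(n-1)+2n\sum_ay_a+\sum_{a\neq b}y_ay_b .
\]
It remains to show that
\[
Q(\lambda)\ :=\ \Scal^N+4\K^N+2(n-\delta)\sum_ay_a+\sum_{a\neq b}y_ay_b\ \geq\ 0 .
\]
Keep the bases fixed, and regard $Q$ as a function of $\lambda\in[-1,1]^m$ through \eqref{eq.svd}. The term $\K^N$ only contains products $\lambda_a\lambda_b$ with $a\neq b$. So $Q$ is affine in each variable separately, and $Q(\lambda)$ is a convex combination of its values at the vertices of the cube.

At a vertex we replace $e_a$ by $\lambda_ae_a$, which reduces us to $\lambda=(1,\ldots,1)$. By Lemma \ref{lem.forms}, we then have on $p$-forms
\[
\Scal^N+4\K^N=4q_p,\qquad\sum_ay_a=2p,\qquad\sum_{a\neq b}y_ay_b=4p(p-1).
\]
Thus $Q=4\,[\,q_p+p(n+p-1)-\delta p\,]\geq0$.
\end{proof}

\section{Discussion of the curvature condition}\label{sec.disc}
\noindent
For $p=1$, admissibility says $\Ric^N\geq-n$. In many cases this implies the other inequalities. We normalise the curvature operator $\mathcal R$ of $N$ to be the identity on the unit sphere.

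\subsection*{The case $\mathcal R\geq0$}
Here $q_p\geq0$ for all $p$ by \cite{GM75}. So $N$ is strictly $n$-admissible for every $n$.

\subsection*{The case $\mathcal R\leq1$}
For a $p$-form $\alpha$ put $\alpha_a:=\varepsilon_a\hook\alpha$ and $\alpha_{ab}:=\varepsilon_b\hook\varepsilon_a\hook\alpha$. The classical expression for the Weitzenb\"ock curvature is
\[
\langle q_p\alpha,\alpha\rangle=\sum_{a,b}\Ric^N(\varepsilon_a,\varepsilon_b)\langle\alpha_a,\alpha_b\rangle
-2\sum_{a<b,\ c<d}\langle\mathcal R(\varepsilon_a\wedge\varepsilon_b),\varepsilon_c\wedge\varepsilon_d\rangle\langle\alpha_{ab},\alpha_{cd}\rangle .
\]
If $\mathcal R\leq1$ and $\Ric^N\geq\rho$, it yields $q_p\geq\rho p-p(p-1)$. So $N$ is $n$-admissible if $\Ric^N\geq-n$, and strictly so if $\Ric^N>-n$.

\subsection*{Products and locally symmetric spaces}
On a Riemannian product, the Weitzenb\"ock curvature acts on $\Lambda^{p_1}\otimes\Lambda^{p_2}$ as $q_{p_1}\otimes1+1\otimes q_{p_2}$. The function $p\mapsto p(n+p-1)$ is superadditive, so local products of (strictly) $n$-admissible manifolds are (strictly) $n$-admissible. A locally symmetric space is locally the product of a space with $\mathcal R\geq0$ and a space with $\mathcal R\leq0$. It is therefore $n$-admissible if $\Ric^N\geq-n$, and strictly so if $\Ric^N>-n$.

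\subsection*{The case $m\leq3$}
The Hodge star operator conjugates $q_p$ into $q_{m-p}$. Every $q_p$ is therefore zero or conjugate to $\Ric^N$, and the same criterion applies.

\subsection*{Large closed manifolds}
Replacing $g_N$ by $t^2g_N$ divides $q_p$ by $t^2$. Any closed manifold thus becomes strictly $n$-admissible for large $t$.

\section{The positive mass theorem}\label{sec.pmt}
\noindent
Let $N$ be complete, and let $g_0=g_{\Hy}+g_N$ be the product metric on $\Hy^n\times N$. Fix a point $o\in\Hy^n$ and write $r$ for the distance from $o$ in $\Hy^n$.

\begin{dfn}[asymptotic conditions]\label{dfn.as}
Let $B\subset\Hy^n$ be an open ball about $o$. Let $C\subset N$ be open and relatively compact, with $C=N$ if $N$ is closed. Assume that $(M,g)$ is complete and contains $E:=(\Hy^n\times N)\setminus(B\times C)$ as a closed subset with relatively compact complement. Assume also that $f|_E$ is the projection onto $N$, and put $h:=g-g_0$ on $E$. We say that $(M,g,f)$ is
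\begin{enumerate}
\item \emph{standard at infinity} if $h=0$;
\item \emph{asymptotic to $\Hy^n\times N$} if it is standard at infinity, or if $N$ is closed and $|h|+|\nabla^{g_0}h|=O(e^{-\tau r})$ for some $\tau>n/2$.
\end{enumerate}
\end{dfn}

The mass is given by the same flux integral as in the asymptotically hyperbolic case (\cite{CH03}, see also \cite{Mi11}). With all operations referring to $g_0$, let
\[
U(V):=V\,(\dv h-d\tr h)+(\tr h)\,dV-h(\nabla V,\cdot),\qquad
\mass:=\lim_{R\to\infty}\int_{\{r=R\}}U(\cosh r)(\partial_r).
\]
If $(M,g,f)$ is standard at infinity, then $\mass=0$.

Let us first describe the model, where $f$ is the projection. We take $\Sigma_0=\Sigma\Hy^n\otimes\Lambda^*N$. The two copies of $TN$ act by \eqref{eq.forms}, and $X\in T\Hy^n$ acts by $X\cdot(\varphi\otimes\alpha)=(-1)^{\deg\alpha}X\cdot\varphi\otimes\alpha$. The bundle $\Sigma\Hy^n$ has rank $\ell:=2^{[n/2]}$ and is trivialised by Killing spinors, $\nabla_X\varphi=-\frac i2X\cdot\varphi$ \cite{BFGK}. By \eqref{eq.forms}, $A_X$ annihilates $\varphi\otimes1$ for all $X\in TN$. Hence each Killing spinor gives a $\hn$-parallel section $\varphi\otimes1$.

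The function $V=|\varphi|^2$ satisfies $dV(X)=-\langle iX\cdot\varphi,\varphi\rangle$ and $\nabla^2V=Vg_{\Hy}$. In particular $|dV|\leq V$. We fix Killing spinors $\varphi_1,\ldots,\varphi_\ell$ that are orthonormal at $o$. Clifford multiplication by a vector is trace free, so $\sum_\alpha|\varphi_\alpha|^2$ has a critical point at $o$, and therefore
\begin{equation}\label{eq.sum}
\sum_{\alpha=1}^\ell|\varphi_\alpha|^2\ =\ \ell\cosh r .
\end{equation}
The next lemma transfers these spinors to $M$. Its proof follows the usual pattern and is given in Appendix \ref{app.bdry}.

\begin{lem}\label{lem.bdry}
Let $(M,g,f)$ be asymptotic to $\Hy^n\times N$, with $f$ spin. For a suitable spin structure, $\Sigma|_E$ can be identified with $\Sigma_0|_E$ so that the following holds for every Killing spinor $\varphi$ and $\psi^0=\varphi\otimes1$. If $h=0$, then $\hn\psi^0=0$ on $E$. In general,
\[
|\hn\psi^0|=O\big(e^{(1/2-\tau)r}\big),\qquad
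Z_{\psi^0}=\frac14\,U(|\varphi|^2)+O\big(e^{(1-2\tau)r}\big).
\]
\end{lem}

\begin{thm}[Positive mass theorem]\label{thm.pmt}
Let $N$ be complete and $n$-admissible, and let $(M,g,f)$ be asymptotic to $\Hy^n\times N$. Suppose that $f$ is a $1$-Lipschitz spin map and that
\[
\Scal^g\ \geq\ \Scal^N\circ f-n(n-1).
\]
Then the limit $\mass$ exists in $[0,\infty]$. If $\mass=0$, then $\Scal^g=\Scal^N\circ f-n(n-1)$ everywhere.
\end{thm}
\begin{proof}
By Theorem \ref{thm.est} we have $\K\geq0$. Choose a smooth function $\chi$ that is supported in the interior of $E$ and equals $1$ outside a compact set, and put $\psi^0_\alpha:=\chi\,\varphi_\alpha\otimes1$. For closed $N$, the hypersurface $\{r=R\}$ has volume $O(e^{(n-1)R})$. Since $\tau>n/2$, Lemma \ref{lem.bdry} shows in all cases that $\hn\psi^0_\alpha$ and $\hD\psi^0_\alpha$ lie in $L^2$. Hence
\[
F_\alpha\ :=\ \int_M\big(|\hn\psi^0_\alpha|^2-|\hD\psi^0_\alpha|^2+\langle\K\psi^0_\alpha,\psi^0_\alpha\rangle\big)
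\]
is well defined in $(-\infty,\infty]$. By Theorem \ref{thm.div}, it is the flux of $Z_{\psi^0_\alpha}$ at infinity. It therefore does not change if a compactly supported section is added to $\psi^0_\alpha$. The error term in Lemma \ref{lem.bdry} does not contribute to the flux. So by \eqref{eq.sum} the limit $\mass$ exists, and
\begin{equation}\label{eq.mass}
\sum_\alpha F_\alpha\ =\ \frac\ell4\,\mass .
\end{equation}

As $M$ is complete, $D$ is essentially self-adjoint \cite[Thm.~II.5.7]{LM89}. Denote the domain of its closure by $\mathcal H$. Since $Y$ is bounded, $\hD=D-\frac i2Y$ is closed on $\mathcal H$, with adjoint $D+\frac i2Y$. Taking the imaginary part of the $L^2$-product with $\xi\in\mathcal H$ and using $Y\geq n$, we find
\[
\big\|\big(D\mp\tfrac i2Y\big)\xi\big\|_{L^2}\ \geq\ \frac n2\,\|\xi\|_{L^2}.
\]
Thus $\hD:\mathcal H\to L^2$ is bijective. Let $\xi_\alpha\in\mathcal H$ solve $\hD\xi_\alpha=-\hD\psi^0_\alpha$. Then $\psi_\alpha:=\psi^0_\alpha+\xi_\alpha$ is smooth and $\hD\psi_\alpha=0$.

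Approximate $\xi_\alpha$ in the graph norm by smooth sections $\xi^{(k)}$ of compact support. Then $\hD(\psi^0_\alpha+\xi^{(k)})\to0$ in $L^2$, and $\psi^0_\alpha+\xi^{(k)}\to\psi_\alpha$ in $H^1_{\mathrm{loc}}$ by ellipticity. The other two terms in the integrand of $F_\alpha$ are non-negative. Passing to the limit on compact sets and exhausting $M$, we obtain
\begin{equation}\label{eq.witten}
0\ \leq\ \int_M\big(|\hn\psi_\alpha|^2+\langle\K\psi_\alpha,\psi_\alpha\rangle\big)\ \leq\ F_\alpha .
\end{equation}
With \eqref{eq.mass}, this proves $\mass\geq0$.

If $\mass=0$, then \eqref{eq.witten} gives
\begin{equation}\label{eq.equal}
\hn\psi_\alpha=0,\qquad\langle\K\psi_\alpha,\psi_\alpha\rangle=0\qquad(\alpha=1,\ldots,\ell).
\end{equation}
A non-zero Killing spinor satisfies $|\varphi|^2\geq ce^{-r}$ with $c>0$, so it is not square integrable when $n\geq2$. Since the $\xi_\alpha$ lie in $L^2$, the $\psi_\alpha$ are linearly independent. Being parallel, they are linearly independent at each point. Theorem \ref{thm.est} now yields equality for the scalar curvature.
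\end{proof}

Some comments on this result are in order.
\begin{enumerate}
\item The point $o$ is arbitrary. For $N$ a point, we recover the inequality of \cite{Wa01} and \cite{CH03}.
\item Neither $M$ nor $N$ has to be spin. For instance, $N=\C P^2$ is allowed.
\item If $(M,g,f)$ is standard at infinity, $N$ may be non-compact, and no bound on its geometry is needed beyond admissibility.
\end{enumerate}

\section{The equality case}\label{sec.rigid}

\begin{thm}[Rigidity]\label{thm.rigid}
In the situation of Theorem \ref{thm.pmt}, assume that $N$ is strictly $n$-admissible and that $\mass=0$. Then $(M,g)$ is isometric to $\Hy^n\times N$, and $f$ is the projection onto $N$.
\end{thm}
\begin{proof}
Let $\mathcal P$ be the $\ell$-dimensional space spanned by the spinors in \eqref{eq.equal}. At each point $x$, Theorem \ref{thm.est} applies with some $\delta>0$, so $\langle(Y-n)\psi_\alpha,\psi_\alpha\rangle=0$. In the bases \eqref{eq.svd} we have $Y-n=\sum_ay_a$ with $y_a\geq1-\lambda_a\geq0$. It follows that $\lambda_a=1$ and $y_a\psi=0$ for all $a\leq m$ and $\psi\in\mathcal P$. Thus $f$ is a Riemannian submersion, and
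\begin{equation}\label{eq.hor}
A_X\psi=0\qquad\text{for all horizontal $X$ and all }\psi\in\mathcal P .
\end{equation}
By Lemma \ref{lem.forms}, the common kernel $G_x\subset\Sigma_x$ of the $y_a$ has dimension $\ell$. Hence evaluation at $x$ maps $\mathcal P$ isomorphically onto $G_x$.

We show next that the horizontal distribution is parallel. Let $X$ be a horizontal vector field, $W$ any vector and $0\neq\psi\in\mathcal P$. Differentiating \eqref{eq.hor} gives
\[
\frac12\big(i\nabla_WX+\nabla_W(f_*X)\big)\cdot\psi\ =\ A_XA_W\psi .
\]
The right hand side vanishes by \eqref{eq.anti} and \eqref{eq.hor}. Write $\nabla_W(f_*X)=f_*X'$ with $X'$ horizontal. Then $f_*X'\cdot\psi=-iX'\cdot\psi$ by \eqref{eq.hor}, and we get $(\nabla_WX-X')\cdot\psi=0$. So $\nabla_WX=X'$ is horizontal.

By de Rham's theorem, the universal cover of $M$ is a product $F^n\times N''$, with $F$ tangent to the vertical distribution. The deck group acts on the two factors separately. For $\psi\in\mathcal P$, the function $V=|\psi|^2$ satisfies
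\[
dV(X)\ =\ -2\re\langle A_X\psi,\psi\rangle\ =\ -\langle iX\cdot\psi,\psi\rangle .
\]
This vanishes for horizontal $X$. For vertical $X$ and $W$ we have $\nabla_W\psi=-\frac i2W\cdot\psi$, and hence $\nabla^2V(W,X)=Vg(W,X)$.

Take any point $(x_1,x_2)\in F\times N''$, lying over $x\in M$. Choose a basis of $\mathcal P$ that is orthonormal at $x$, and let $\overline V$ be the sum of the squared lengths of its elements. Clifford multiplication by a vertical vector preserves $G_x$. It is trace free there, because it anticommutes with multiplication by an orthogonal vertical vector. So $\overline V$ lifts to a positive function on $F$ with $\nabla^2\overline V=\overline Vg$ and a critical point at $x_1$. By Tashiro's theorem \cite{Ta65}, a complete manifold carrying such a function is $\Hy^n$, and the function is a multiple of $\cosh d(x_1,\cdot)$. The deck group preserves $\overline V$, so it fixes $x_1$. Since $x_1$ was arbitrary, it acts trivially on $F$.

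Consequently $M=\Hy^n\times N'$, and $f$ induces a local isometry $N'\to N$. This is a covering, as $N'$ is complete. Each sheet contributes a copy of $\Hy^n$ to a fibre of $f$. But by Definition \ref{dfn.as} a fibre has only one non-compact component, so $N'=N$.
\end{proof}

Let us call $\Hy^n\times N$ \emph{extremal} if the following holds: whenever $(M,g,f)$ is standard at infinity, $f$ is a $1$-Lipschitz spin map and $(*)$ is satisfied, equality holds in $(*)$. We call it \emph{rigid} if, in addition, every such $M$ is the product. Section \ref{sec.disc} now gives:

\begin{cor}\label{cor.sym}
Let $N$ be complete. The product $\Hy^n\times N$ is rigid in each of the following cases:
\begin{enumerate}
\item $N$ has non-negative curvature operator;
\item $\Ric^N>-n$, and $N$ is locally symmetric, or has $\mathcal R\leq1$, or has dimension at most three;
\item $N$ is closed and its metric has been multiplied by a sufficiently large constant.
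\end{enumerate}
If the bound in (2) is weakened to $\Ric^N\geq-n$, the product is still extremal.
\end{cor}

\begin{exa}
The spaces $\Hy^n\times\R^k\times S$, with $S$ symmetric of compact type, are rigid. So is every Einstein symmetric space with a de Rham factor $\Hy^n$, since then $\Ric^N=-(n-1)$. If both factors have curvature $-1$, the product $\Hy^n\times\Hy^m$ is rigid for $m\leq n$ and extremal for $m=n+1$.
\end{exa}

\section{Optimality of the hypotheses}\label{sec.opt}
\noindent
The linearised scalar curvature of $g_0$ and its adjoint are
\[
Lh=-\Delta\tr h+\dv\dv h-\langle\Ric^{g_0},h\rangle,\qquad
L^*V=\nabla^2V-(\Delta V)\,g_0-V\Ric^{g_0}.
\]
For $V=\cosh r$ one finds
\begin{equation}\label{eq.adj}
L^*V\ =\ -V\,(\Ric^N+n\,g_N),
\end{equation}
which explains the number $-n$. Local deformations of the scalar curvature exist whenever $L^*$ is injective \cite{Co00}. We need to control their component along $N$, and so we construct them by hand. The exponential cut-off below is used in a similar way in \cite{BMN11}.

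\begin{prop}\label{prop.def}
Let $N$ be closed, and let $k$ be a symmetric $2$-tensor on $N$ with
\[
I\ :=\ \int_N\langle\Ric^N+n\,g_N,\,k\rangle\ <\ 0 .
\]
Let $B\subset\Hy^n$ be the open unit ball about $o$. There are a function $\beta\geq0$ on $\Hy^n$ and a family $h'$ of symmetric $2$-tensors on $\Hy^n$, parametrised by $N$, both smooth and vanishing outside $B$, with the following property. For small $\epsilon>0$, the metric
\[
g_\epsilon\ =\ (g_{\Hy}+\epsilon h')+(g_N+\epsilon\beta k)
\]
satisfies $\Scal^{g_\epsilon}>\Scal^{g_0}$ on $B\times N$.
\end{prop}
\begin{proof}
All functions in this proof are invariant under the rotations about $o$, and $V=\cosh r$. For a function $u$ on $\Hy^n\times N$,
\[
L(ug_{\Hy})\ =\ -(n-1)\Delta_{\Hy}u-n\Delta_Nu+n(n-1)u .
\]
Let $u_0(r)$ be smooth, zero for $r\geq1$, and equal to $-e^{-1/(1-r)}$ for $r<1$ close to $1$. As $r\nearrow1$, the function $L(u_0g_{\Hy})$ is asymptotic to $(n-1)(1-r)^{-4}e^{-1/(1-r)}$. We can thus choose a smooth function $\eta(r)$ that is positive on $B$ and agrees with $L(u_0g_{\Hy})$ outside a smaller ball. Since $I<0$, there is a function $\beta(r)\geq0$ with compact support in $B$ and $\int_{B\times N}V\eta=-I\int_BV\beta$. Then
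\[
w\ :=\ \eta-L(u_0g_{\Hy}+\beta k)
\]
has compact support in $B\times N$, and $\int_{B\times N}Vw=0$ by \eqref{eq.adj}.

If $u$ has compact support in $B\times N$, integration over $B$ gives the following identities of functions on $N$:
\[
\int_BL(ug_{\Hy})=n\,(n-1-\Delta_N)\int_Bu,\qquad
\int_BV\,L(ug_{\Hy})=-n\,\Delta_N\int_BVu .
\]
The operator $n-1-\Delta_N$ is invertible, and $\int_BVw$ has mean value zero on $N$. Moreover, $\int_Bu$ and $\int_BVu$ can be prescribed independently. So we can choose $u$ such that $w':=w-L(ug_{\Hy})$ satisfies $\int_Bw'=\int_BVw'=0$ at every point of $N$.

Write $s=\sinh r$ and $T=dr^2-\frac1ng_{\Hy}$. For a function $t$, the tensor $tT$ is trace free, and
\[
L(tT)\ =\ \dv\dv(tT)\ =\ \frac{n-1}{n}\,s^{1-n}\,\partial_r\big(s^{-1}\partial_r(s^nt)\big).
\]
Hence $L(tT)=w'$ is solved by
\[
t\ :=\ \frac{n}{n-1}\,s^{-n}\int_0^rsP\,dr,\qquad P\ :=\ \int_0^rs^{n-1}w'\,dr .
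\]
This function is $r^2$ times a smooth even function of $r$, so $tT$ is smooth at $r=0$. For $r$ close to $1$ we have $P=0$ and $\int_0^rsP\,dr=-\int_0^rVs^{n-1}w'\,dr=0$. So $t$ has compact support in $B\times N$.

Put $h':=(u_0+u)g_{\Hy}+tT$ and $h:=h'+\beta k$. Then $Lh=\eta$, and
\[
\Scal^{g_\epsilon}-\Scal^{g_0}\ =\ \epsilon\eta+\epsilon^2\,O\big(|h|^2+|\nabla h|^2+|h||\nabla^2h|\big).
\]
Near $r=1$ the expression in brackets is $O\big((1-r)^{-4}e^{-2/(1-r)}\big)$. It is therefore bounded by a multiple of $\eta$ on all of $B\times N$, and the claim follows.
\end{proof}

\begin{cor}[Classification]\label{cor.class}
Let $N$ be closed. If $\Hy^n\times N$ is extremal, then $\Ric^N\geq-n$. The converse holds if $N$ is locally symmetric, or has $\mathcal R\leq1$, or has dimension at most three.
\end{cor}
\begin{proof}
Suppose that $\Ric^N$ has an eigenvalue below $-n$ at some point. Then $I<0$ for $k=\theta\otimes\theta$, where $\theta$ is a suitable $1$-form supported near that point. Since $\beta k\geq0$, the projection onto $N$ is $1$-Lipschitz for $g_\epsilon$, and it is a spin map. So the product is not extremal. The converse is contained in Corollary \ref{cor.sym}.
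\end{proof}

\begin{NB}
If $\Ric^N$ has an eigenvalue above $-n$ somewhere, Proposition \ref{prop.def} applies to some $k=-\theta\otimes\theta$. The Lipschitz constant of the projection then tends to $1$ as $\epsilon\to0$. Already for $N=S^m$, Theorems \ref{thm.pmt} and \ref{thm.rigid} thus fail for every Lipschitz bound larger than $1$.
\end{NB}

\begin{NB}\label{rem.open}
Several questions are not settled here. In the borderline case of non-strict admissibility we obtain extremality, but not rigidity. We do not know whether the conditions on $q_p$ for $p\geq2$ are necessary for a general manifold $N$, or whether the spin hypothesis can be removed. Finally, Llarull's theorem also holds for area non-increasing maps if $m\geq3$, whereas our proof uses the Lipschitz bound to obtain $y_a\geq0$.
\end{NB}

\appendix
\section{Proof of the asymptotic expansion}\label{app.bdry}
\noindent
We prove Lemma \ref{lem.bdry}. On $E$, the endomorphism $b=(1+h)^{-1/2}$ is an isometry from $(TM,g_0)$ to $(TM,g)$. Through $b$, the spin structure of $TM\oplus f^*TN$ can be compared with that of the model \cite{BG92}. They differ by a class $\omega\in H^1(E;\Z_2)$.

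\subsection*{The spin structure}
Since $n\geq2$, a loop in $E$ can be moved off $\{o\}\times N$ and then pushed outwards radially. So $\omega$ is determined by its restriction to $S^{n-1}\times N$, for a large sphere $S^{n-1}$. This restriction lies in $H^1(S^{n-1};\Z_2)\oplus H^1(N;\Z_2)$. We remove the second component by twisting the spin structure with its pull-back under $f$.

The first component can be non-zero only if $n=2$. In that case, let $z$ be a regular value of $f$. The circle $S^1\times\{z\}$ bounds a compact oriented surface in $f^{-1}(z)$. Along this surface, $df$ identifies $TM\oplus f^*TN$ with the sum of its tangent bundle and a trivial bundle. The spin structure induced on the circle is therefore the bounding one, just as in the model. Hence $\omega=0$, and $\Sigma|_E$ is identified with $\Sigma_0|_E$.

\subsection*{The boundary term}
If $h=0$, the two connections $\hn$ agree on $E$ and nothing remains to be shown. Otherwise, let Clifford products, frames and derivatives refer to $g_0$. Clifford multiplication by $X$ with respect to $g$ becomes multiplication by $b^{-1}X=X+\frac12hX+O(e^{-2\tau r})$. The variation formula for the Levi-Civita connection gives
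\[
g_0\big((b^{-1}\nabla^g_Xb-\nabla_X)e_p,\,e_q\big)=\frac12\big[(\nabla_ph)(X,e_q)-(\nabla_qh)(X,e_p)\big]+O(e^{-2\tau r}).
\]
The connection on $f^*TN$ and the term $f_*X$ in $(**)$ are the same as in the model. As $\psi^0$ is parallel there and $|\psi^0|^2=O(e^r)$, we obtain
\[
\hn_k\psi^0\ =\ \frac14\Big[\sum_{p,q}(\nabla_ph_{kq})\,\sigma_{pq}+i\sum_qh_{kq}\,e_q\Big]\psi^0+O\big(e^{(1/2-2\tau)r}\big).
\]
This proves the first estimate.

Up to $O(e^{(1-2\tau)r})$, we have $Z_{\psi^0}(e_j)=\re\sum_k\langle\sigma_{jk}\hn_k\psi^0,\psi^0\rangle$. We use two identities in the Clifford algebra:
\begin{enumerate}
\item the Hermitian part of $\sigma_{jk}\sigma_{pq}$ is $\delta_{jq}\delta_{kp}-\delta_{jp}\delta_{kq}+e_j\wedge e_k\wedge e_p\wedge e_q$;
\item $\sigma_{jk}e_q=\delta_{jq}e_k-\delta_{kq}e_j+e_j\wedge e_k\wedge e_q$.
\end{enumerate}
The exterior products drop out, because $h_{kq}$ is symmetric. With $V=|\varphi|^2$, we have $\langle iX\cdot\psi^0,\psi^0\rangle=-dV(X)$ for all $X$ tangent to $\Hy^n\times N$. It follows that
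\[
4Z_{\psi^0}(e_j)=V\Big(\sum_k\nabla_kh_{kj}-\nabla_j\tr h\Big)+(\tr h)\,dV(e_j)-h(\nabla V,e_j)+O\big(e^{(1-2\tau)r}\big),
\]
which is the second estimate. \qed

\end{document}
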